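\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\ov}{\overline}
\newcommand{\cyc}[1]{\langle #1\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Top}{top}
\DeclareMathOperator{\Low}{low}

\begin{document}
\title{Linear representations of free groups with roots adjoined}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
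The free $\bfQ$-group $F^{\bfQ}$ is the union of a chain
$F=F_0\subset F_1\subset\cdots$, where $F_{k+1}$ is obtained from $F_k$ by
adjoining all roots of all elements. We prove that $F_k$ has a faithful complex
representation of degree $2^{k+1}$. We obtain a similar result for other rings
of exponents, and for every torsion-free hyperbolic group that is linear over
$\bfC$. We also show that $F_1$ has no faithful representation of degree $2$.
This is a partial answer to Kapovich's question whether $F^{\bfQ}$ is linear.
We do not decide whether the degree can be bounded independently of $k$.
\end{abstract}
\maketitle

\section{Introduction}

Groups in which every element has a unique $n$-th root for every $n$ have been
studied systematically since the work of Baumslag \cite{Ba60}. The free objects
of this class are the $\bfQ$-completions $F^{\bfQ}$ of free groups $F$, and they
resemble free groups in many respects. For instance, Jaikin-Zapirain \cite{JZ24}
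proved that they are residually torsion-free nilpotent. Whether they are linear
is a question of I.~Kapovich (\cite{BMS02}, Problem F13; see also \cite{Kou},
Problem 13.39(b)).

By Mal'cev's local theorem \cite{Ma40}, the question is whether the finitely
generated subgroups of $F^{\bfQ}$ have faithful representations of bounded
degree. The best earlier result known to us is that each of them is linear
(\cite{JZ24}, using the theory of special cube complexes, for which see
\cite{Wi21}). The degree obtained in this way depends on the subgroup. Such a
subgroup involves finitely many root extractions, and the degree could depend
on their number, on their orders, on the elements whose roots are taken, and
on how deeply the extractions are nested. In this paper we remove the first
three dependences. We are not able to remove the fourth, so Kapovich's question
itself remains open.

More precisely, let $F$ be a countable non-abelian free group. Put $F_0=F$, and
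let $F_{k+1}$ be the subgroup of $F^{\bfQ}$ generated by all roots of all
elements of $F_k$. Then $F^{\bfQ}=\bigcup_kF_k$. For $k\geq1$ the group $F_k$ is
infinitely generated and contains copies of $\bfQ$. The following is a special
case of Theorem \ref{main} and Proposition \ref{two}.

\begin{thm}\label{intro}
For every $k\geq0$ the group $F_k$ embeds in $\GL_{2^{k+1}}(\bfC)$. The group
$F_1$ does not embed in $\GL_2$ of any field.
\end{thm}

Thus the least degree of a faithful representation of $F_1$ is $3$ or $4$. In
particular, all the groups $\cyc{a,b,t\mid t^n=w(a,b)}$, with $w\neq 1$ not a
proper power, embed in $\GL_4(\bfC)$ (Example \ref{ex}). The standard argument,
which induces from a residually free subgroup of index $n$, gives degree $2n$.

Faithful representations of amalgams are classically constructed by introducing
a transcendental parameter in the centralizer of the amalgamated subgroup and
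computing leading terms. This method is due to Wehrfritz \cite{We73} and Shalen
\cite{Sh79}, and Tholozan and Tsouvkas \cite{TT23} applied it to amalgams of
Anosov groups. We use it as well. The difficulty with roots is that a matrix
with distinct eigenvalues has only finitely many $n$-th roots, so that no
parameter is available. This difficulty is absent for the ring of exponents
$\bfZ[x]$, where the completion is fully residually free (see \cite{BMR02}).

We therefore start from the reducible representation $\rho\oplus\rho$, in which
every eigenvalue is repeated. We deform each root in an upper-triangular
direction on one invariant subspace and in a lower-triangular direction on
another. Either direction alone would leave the representation reducible. The
two together give the root a pole whose leading coefficient has square zero, and
these leading coefficients detect all reduced words (Lemma \ref{lead}). The
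argument requires $\rho$ to satisfy a transversality condition, modelled on the
one for Anosov representations \cite{GW12}. The main point is that the deformed
representation satisfies the same condition (Proposition \ref{step}), so that
the construction can be iterated.

Section \ref{notation} describes the groups. In Section \ref{transverse} we
construct the representations that start the induction, and in Section
\ref{deform} we carry out the inductive step. Section \ref{degreetwo} treats
degree two.

\section{Notation and terminology}\label{notation}

Throughout, $A$ is an additive subgroup of $\bfC$ that properly contains $\bfZ$.
For Theorem \ref{intro} one takes $A=\bfQ$.

\subsection{Adjoining roots}\label{roots}

\begin{definition}\label{adm}
Let $H$ be a torsion-free group, and let $W\subset H\setminus\{1\}$ be stable
under conjugation and inversion. We call $(H,W)$ \emph{admissible} if
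\begin{enumerate}
\item for $w,w'\in W$ one has $\cyc{w}\cap\cyc{w'}=1$ unless $w'=w^{\pm1}$;
\item for $w\in W$ the subgroup $\cyc{w}$ is its own normalizer;
\item $W$ has more than two elements.
\end{enumerate}
\end{definition}

Let $(H,W)$ be admissible. By (2), no $w\in W$ is conjugate to its inverse. So
we can write $W=W_+\sqcup W_+^{-1}$ with $W_+$ stable under conjugation. Choose
representatives $w_i$ of the conjugacy classes in $W_+$, and for each $i$ let
$A_i=\{w_i^{\alpha}\mid\alpha\in A\}$ be a copy of $A$, written
multiplicatively. Let $H'$ be the group obtained by amalgamating every $A_i$
with $H$ along $\cyc{w_i}$.

Let $T$ be the Bass--Serre tree of this decomposition \cite{Se80}, and let $x_0$
be the vertex with stabilizer $H$. Every edge has exactly one endpoint in the
orbit of $x_0$. We identify the set of edges at $x_0$ with $W_+$ by
$h\cyc{w_i}\mapsto hw_ih^{-1}$. The stabilizer of the edge $w$ is then
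$\cyc{w}$.

Every $g\in H'\setminus H$ has a \emph{reduced form}
\begin{equation}\label{reduced}
g=h_0a_1h_1\cdots a_mh_m,\qquad m\geq1,\quad h_j\in H,\quad
a_j\in A_{i_j}\setminus\cyc{w_{i_j}},
\end{equation}
in which
\begin{equation}\label{turn}
h_jw_{i_{j+1}}h_j^{-1}\neq w_{i_j}\qquad(0<j<m).
\end{equation}
The geodesic from $x_0$ to $gx_0$ has length $2m$, and we put $|g|=m$. We write
$e(g)\in W_+$ for the first edge of this geodesic. Thus
\[
e(g)=h_0w_{i_1}h_0^{-1},\qquad e(g^{-1})=h_m^{-1}w_{i_m}h_m.
\]

An element $u\in H'$ that fixes no vertex is called \emph{hyperbolic}. It
translates along an axis towards an end $u^+$ of $T$. We write $e(u^+)$ for the
first edge of the ray from $x_0$ to $u^+$. Let $W'$ be the set of hyperbolic
elements that are not proper powers.

\begin{lemma}\label{ends}
The pair $(H',W')$ is admissible, and $u\mapsto u^+$ is injective on $W'$.
\end{lemma}

\begin{proof}
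The group $H'$ is torsion-free because its vertex groups are. By Definition
\ref{adm}(1), the stabilizers of two distinct edges at $x_0$ intersect
trivially. Hence only the identity fixes a ray pointwise, and the stabilizer of
an end embeds in $\bfZ$ by the signed translation length. A root of a hyperbolic
element is hyperbolic with the same axis. So a hyperbolic element $u$ lies in
$W'$ if and only if it generates the stabilizer of $u^+$.

If $u,u'\in W'$ have the same attracting end, they generate the same group and
translate in the same direction, so $u=u'$. If $\cyc{u}\cap\cyc{u'}\neq1$, they
have the same axis, so $u'=u^{\pm1}$. This proves the injectivity and condition
(1).

An element normalizing $\cyc{u}$ preserves the axis of $u$. If it reversed the
axis, its square would fix the axis pointwise, and it would have order two. So
it fixes $u^+$ and lies in $\cyc{u}$. This is (2).

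Finally, $ah$ is hyperbolic for $a\in A_i\setminus\cyc{w_i}$ and
$h\in H\setminus\cyc{w_i}$. Hence $W'$ contains an element $u$. The subgroup
$\cyc{u}$ is proper and self-normalizing, so it has another conjugate. This
gives (3).
\end{proof}

\subsection{Completions}\label{completions}

Let $\Gamma$ be a countable non-abelian free group or a non-cyclic torsion-free
word-hyperbolic group. Let $W_0$ be the set of non-trivial elements of $\Gamma$
that are not proper powers. In $\Gamma$ the centralizers of non-trivial elements
are cyclic and malnormal, so $(\Gamma,W_0)$ is admissible. Put $\Gamma_0=\Gamma$
and
\[
(\Gamma_{k+1},W_{k+1})=(\Gamma_k',W_k').
\]
We call $\Gamma_k$ the \emph{$k$-th stage} over $\Gamma$ with exponents in $A$.

For $A=\bfQ$ and $\Gamma=F$ this is the standard construction of
$F^{\bfQ}=\bigcup_k\Gamma_k$ (\cite{Ba60}, \cite{MR96}). Every element of
$\Gamma_k$ is either a power of an element of $W_k$ or conjugate into a copy of
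$\bfQ$ adjoined earlier. Hence $\Gamma_k$ is the group $F_k$ of the
introduction.

More generally, let $R\neq\bfZ$ be a non-zero ring whose additive group is
torsion-free and of cardinality at most the continuum. This additive group
embeds in $\bfC$ with $1\mapsto1$. If $A$ is its image, then
$\bigcup_k\Gamma_k$ is the tensor completion $\Gamma^R$ of Myasnikov and
Remeslennikov \cite{MR96}. Our proofs use only the definition of $\Gamma_k$
given above.

\subsection{Laurent series}

Put $K=\bfC((\varpi))$ and $\Oo=\bfC[[\varpi]]$, and extend the $\varpi$-adic
absolute value to an algebraic closure of $K$. Let $U$ be a finite-dimensional
complex vector space. For a subspace $X$ of $U_K=U\otimes K$, the
\emph{reduction} $\ov X$ is the image of $X\cap(U\otimes\Oo)$ in $U$. It has the
same dimension as $X$. If $\ov X\oplus\ov Y=U$, then $X\oplus Y=U_K$.

For $g\in\GL(U_K)$ there is a $g$-stable decomposition
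\[
U_K=\Top(g)\oplus\Low(g),
\]
where $\Top(g)$ carries the eigenvalues of largest absolute value and $\Low(g)$
carries the others. It is defined over $K$ because Galois conjugate eigenvalues
have the same absolute value.

\begin{lemma}\label{hensel}
Suppose that $\varpi^mg$ maps $U\otimes\Oo$ into itself, and that its reduction
$B\in\End(U)$ is non-zero and satisfies $\im B\oplus\ker B=U$. Then the
eigenvalues of $g$ on $\Top(g)$ have absolute value $|\varpi|^{-m}$, and
\[
\ov{\Top(g)}=\im B,\qquad\ov{\Low(g)}=\ker B.
\]
\end{lemma}

\begin{proof}
The map $B$ is invertible on $\im B$. So its characteristic polynomial is
$x^df(x)$, where $d=\dim\ker B$ and $f(0)\neq0$. By Hensel's lemma this lifts to
a factorization of the characteristic polynomial of $\varpi^mg$ into comaximal
monic polynomials over $\Oo$. The corresponding direct summands of
$U\otimes\Oo$ reduce to $\ker B$ and $\im B$. The eigenvalues of $\varpi^mg$
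have absolute value less than $1$ on the first summand and equal to $1$ on the
second.
\end{proof}

\section{Transverse representations}\label{transverse}

\begin{definition}\label{deftrans}
Let $(H,W)$ be admissible. A finite-dimensional representation
$\rho:H\to\GL(V)$ is \emph{transverse} if there are an integer $r\geq1$ and, for
each $w\in W$, subspaces $\xi(w)\subset\theta(w)$ of $V$, of dimension $r$ and
codimension $r$ respectively, such that
\begin{enumerate}
\item $\xi(hwh^{-1})=\rho(h)\xi(w)$ and $\theta(hwh^{-1})=\rho(h)\theta(w)$ for
all $h\in H$;
\item $\xi(w)\oplus\theta(w')=V$ whenever $w\neq w'$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{faithful}
A transverse representation is faithful.
\end{lemma}

\begin{proof}
Let $h\in\ker\rho$ and $w\in W$. Then $\xi(hwh^{-1})=\xi(w)\subset\theta(w)$,
which forces $hwh^{-1}=w$. By Definition \ref{adm} we get
$h\in\bigcap_{w\in W}\cyc{w}=1$.
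\end{proof}

\begin{prop}\label{start}
Let $(\Gamma,W_0)$ be as in Section \ref{completions}.
\begin{enumerate}
\item If $\Gamma$ is free, it has a transverse complex representation of degree
$2$.
\item If $\Gamma$ is hyperbolic and linear over $\bfC$, it has a transverse
complex representation.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Embed $\Gamma$ in a Schottky subgroup of $\SL_2(\bfC)$, and let
$\xi(w)=\theta(w)$ be the attracting eigenline of $w$. If $\xi(w)=\xi(w')$, then
$\cyc{w,w'}$ is solvable and hence cyclic, so $w'=w^{\pm1}$. Since
$\xi(w^{-1})\neq\xi(w)$, we get $w'=w$.

(2) Regard $\Gamma$ as a subgroup of $\GL_n(\bfC)$. Let it act on
$Z=M_n(\bfC)\oplus\bfC$ by conjugation on the first summand and trivially on the
second. For $w\in W_0$ put $z_w=(w,1)$ if $w\in(W_0)_+$ and $z_w=(w,-1)$
otherwise. Consider the finitely many invariant polynomials on $Z\times Z$ whose
values at $((x,s),(x',s'))$ are
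\begin{equation}\label{invariants}
s-s'\qquad\text{and}\qquad\tr\bigl((xx'-x'x)\,\mu(x,x')\bigr),
\end{equation}
where $\mu$ runs over the non-commutative monomials of length less than $n^2$.
They all vanish on the diagonal.

We claim that they do not all vanish at $(z_w,z_{w'})$ if $w\neq w'$. If
$w'=w^{-1}$, the first one is non-zero. Otherwise $\cyc{w,w'}$ is not cyclic, so
it contains a non-abelian free group. The monomials $\mu(w,w')$ span the algebra
generated by $w$ and $w'$. If all the traces in \eqref{invariants} vanished,
then $ww'-w'w$ would lie in the kernel of the trace form on this algebra, which
is its radical. The algebra would then be commutative modulo its radical, and
$\cyc{w,w'}$ would be solvable. This proves the claim.

There are only countably many pairs $(w,w')$. So some linear combination $\Phi$
of the polynomials \eqref{invariants} satisfies $\Phi(z_w,z_{w'})\neq0$ for all
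$w\neq w'$. Let $V$ be the dual of the space of polynomials on $Z$ of degree at
most $\deg\Phi$, and let $v_w\in V$ be evaluation at $z_w$. Then $\Phi$ defines
a $\Gamma$-invariant bilinear form $\beta$ on $V$ with
$\beta(v_w,v_{w'})=\Phi(z_w,z_{w'})$. The subspaces $\xi(w)=\bfC v_w$ and
$\theta(w)=\ker\beta(v_w,\cdot)$ satisfy Definition \ref{deftrans} with $r=1$.
\end{proof}

\section{A deformation of $\rho\oplus\rho$}\label{deform}

In this section $(H,W)$ is admissible, and $\rho:H\to\GL(V)$ is a transverse
complex representation with data $r,\xi,\theta$. We put $U=V\oplus V$ and
construct a transverse representation of $H'$ on $U_K$.

\subsection{Definition}

For $w\in W$ put
\[
L(w)=\xi(w)\oplus\xi(w^{-1}),\qquad M(w)=\theta(w)\oplus\theta(w^{-1}).
\]
In each case the first summand lies in the first copy of $V$ and the second in
the second copy. These subspaces of $U$ have dimension $2r$ and codimension $2r$
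respectively. They depend $H$-equivariantly on $w$, and
\begin{equation}\label{LM}
L(w)\oplus M(w')=U\qquad\text{for }w\neq w'.
\end{equation}

Let $p_i^+\in\End(V)$ be the projection onto $\xi(w_i)$ along
$\theta(w_i^{-1})$, and let $p_i^-$ be the projection onto $\xi(w_i^{-1})$ along
$\theta(w_i)$. Both commute with $\rho(w_i)$. Since $\xi(w)\subset\theta(w)$, we
have $p_i^+p_i^-=p_i^-p_i^+=0$. It follows that
\[
E_i=\begin{pmatrix}p_i^++p_i^-&\varpi^{-1}p_i^+\\
\varpi^{-1}p_i^-&0\end{pmatrix}\in\End(U_K)
\]
is idempotent. The element $\varpi E_i$ is integral, and its reduction $N_i$
satisfies
\begin{equation}\label{N}
N_i=\begin{pmatrix}0&p_i^+\\p_i^-&0\end{pmatrix},\qquad
\im N_i=L(w_i),\qquad\ker N_i=M(w_i).
\end{equation}

Choose a logarithm $X_i$ of $\rho(w_i)$ that is a polynomial in $\rho(w_i)$. For
$\alpha\in A$ let $\lambda_i(\alpha)\in\GL(U)$ act by $\exp(\alpha X_i)$ on both
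copies of $V$. It commutes with $E_i$ and $N_i$. Let $\chi:A\to\bfC^{\times}$ be
the character $\chi(\alpha)=\exp(2\pi\sqrt{-1}\,\alpha)$, whose kernel is
$\bfZ$. Define
\begin{equation}\label{defrho}
\rho'(h)=\rho(h)\oplus\rho(h)\quad(h\in H),\qquad
\rho'(w_i^{\alpha})=\lambda_i(\alpha)\bigl(1+(\chi(\alpha)-1)E_i\bigr).
\end{equation}
As $E_i$ is idempotent, the second formula defines a homomorphism on $A_i$. It
agrees with the first for $\alpha\in\bfZ$. Hence \eqref{defrho} defines a
representation $\rho':H'\to\GL(U_K)$.

\subsection{Leading terms}

\begin{lemma}\label{lead}
Let $g\in H'\setminus H$. Then $\varpi^{|g|}\rho'(g)$ maps $U\otimes\Oo$ into
itself, and its reduction $B(g)$ satisfies
\[
\im B(g)=L(e(g)),\qquad\ker B(g)=M(e(g^{-1})).
\]
\end{lemma}

\begin{proof}
For $a=w_i^{\alpha}$ with $\alpha\notin\bfZ$ we have
$B(a)=(\chi(\alpha)-1)\lambda_i(\alpha)N_i$. The scalar is non-zero, so by
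\eqref{N} this map has image $L(w_i)$ and kernel $M(w_i)$.

For $g$ as in \eqref{reduced} we obtain
\[
B(g)=\rho'(h_0)B(a_1)\rho'(h_1)\cdots B(a_m)\rho'(h_m).
\]
The factor $B(a_m)\rho'(h_m)$ has kernel $M(e(g^{-1}))$ and image $L(w_{i_m})$.
For $0<j<m$ the subspace
$\rho'(h_j)L(w_{i_{j+1}})=L(h_jw_{i_{j+1}}h_j^{-1})$ is complementary to
$\ker B(a_j)=M(w_{i_j})$, by \eqref{turn} and \eqref{LM}. So $B(a_j)\rho'(h_j)$
maps $L(w_{i_{j+1}})$ isomorphically onto $L(w_{i_j})$. Finally,
$\rho'(h_0)L(w_{i_1})=L(e(g))$.
\end{proof}

\subsection{Transversality of the deformation}

For $u\in W'$ put
\[
\xi'(u)=\Top(\rho'(u)),\qquad\theta'(u)=\Low(\rho'(u^{-1})).
\]
These subspaces of $U_K$ depend $H'$-equivariantly on $u$.

\begin{prop}\label{step}
The representation $\rho'$ is transverse for $(H',W')$, with data
$2r,\xi',\theta'$.
\end{prop}

The proof rests on the following lemma.

\begin{lemma}\label{reduction}
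For every $u\in W'$ we have $\xi'(u)\subset\theta'(u)$ and
\[
\ov{\xi'(u)}=L(e(u^+)),\qquad\ov{\theta'(u)}=M(e(u^+)).
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{step}]
Lemma \ref{reduction} gives the inclusion and the dimensions required in
Definition \ref{deftrans}, so only condition (2) remains. Let $u\neq v$ be
elements of $W'$. By Lemma \ref{ends} the ends $u^+$ and $v^+$ are distinct, and
the line joining them contains a translate of $x_0$. After conjugating $u$ and
$v$ simultaneously we may assume that it contains $x_0$. Then
$e(u^+)\neq e(v^+)$. By Lemma \ref{reduction} and \eqref{LM}, the reductions of
$\xi'(u)$ and $\theta'(v)$ are complementary. Hence
$\xi'(u)\oplus\theta'(v)=U_K$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{reduction}]
Suppose first that the axis of $u$ contains $x_0$. Then $e(u)=e(u^+)$ and
$e(u^{-1})\neq e(u)$. By Lemma \ref{lead} and \eqref{LM}, both $\rho'(u)$ and
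$\rho'(u^{-1})$ satisfy the hypothesis of Lemma \ref{hensel} with $m=|u|$.
Therefore
\[
\ov{\xi'(u)}=\im B(u)=L(e(u)),\qquad\ov{\theta'(u)}=\ker B(u^{-1})=M(e(u)).
\]
The eigenvalues of $\rho'(u^{-1})$ on $\xi'(u)$ have absolute value
$|\varpi|^{m}$, while its largest eigenvalues have absolute value
$|\varpi|^{-m}$. So $\xi'(u)\subset\theta'(u)$.

Every element of $W'$ is conjugate to one whose axis contains $x_0$. Hence, for
all $u\in W'$, the inclusion holds, $\xi'(u)$ has dimension $2r$, and
$\theta'(u)$ has codimension $2r$.

Now let $u$ be arbitrary. Choose $g\in H'\setminus H$ such that $gx_0$ lies both
on the axis of $u$ and on the ray from $x_0$ to $u^+$. Then $e(g)=e(u^+)$, and
the axis of $v=g^{-1}ug$ contains $x_0$. The element $g^{-1}$ carries the two
edges of the ray at $gx_0$ to $e(g^{-1})$ and $e(v)$. Thus
\begin{equation}\label{noback}
e(g^{-1})\neq e(v).
\end{equation}

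The map $\varpi^{|g|}\rho'(g)$ sends integral vectors of $\xi'(v)$ to integral
vectors of $\xi'(u)$. So $\ov{\xi'(u)}$ contains $B(g)L(e(v))$. By
\eqref{noback} and \eqref{LM}, the subspace $L(e(v))$ is complementary to
$\ker B(g)$. Hence $B(g)L(e(v))=L(e(g))$, and comparing dimensions gives
$\ov{\xi'(u)}=L(e(g))$.

Similarly, $\varpi^{|g|}\rho'(g^{-1})$ sends integral vectors of $\theta'(u)$ to
integral vectors of $\theta'(v)$. Therefore
\[
B(g^{-1})\,\ov{\theta'(u)}\subset\im B(g^{-1})\cap\ov{\theta'(v)}
=L(e(g^{-1}))\cap M(e(v))=0.
\]
So $\ov{\theta'(u)}\subset\ker B(g^{-1})=M(e(g))$, and again the dimensions
agree.
\end{proof}

\subsection{Linearity theorem}

\begin{thm}\label{main}
Let $A$ be an additive subgroup of $\bfC$ properly containing $\bfZ$. Let
$\Gamma$ be a countable non-abelian free group, or a non-cyclic torsion-free
hyperbolic group that is linear over $\bfC$. There is an integer $d$, depending
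only on $\Gamma$, such that for every $k\geq0$ the $k$-th stage $\Gamma_k$ with
exponents in $A$ embeds in $\GL_{2^kd}(\bfC)$. If $\Gamma$ is free, one can take
$d=2$.
\end{thm}

\begin{proof}
Let $d$ be the degree of the representation given by Proposition \ref{start}.
Suppose that $(\Gamma_k,W_k)$ has a transverse complex representation of degree
$2^kd$. By Proposition \ref{step}, the pair $(\Gamma_{k+1},W_{k+1})$ has a
transverse representation of degree $2^{k+1}d$ over $K$. The field $K$ has
characteristic zero and the cardinality of the continuum, so it embeds in $\bfC$
as an abstract field. Transversality is preserved by extension of scalars. By
induction, every $(\Gamma_k,W_k)$ has a transverse complex representation of
degree $2^kd$. It is faithful by Lemma \ref{faithful}.
\end{proof}

\begin{example}\label{ex}
Let $F=\cyc{a,b}\subset\SL_2(\bfC)$ be a Schottky group, and let $w\in W_0$. The
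group $G=\cyc{a,b,t\mid t^n=w}$ is the subgroup of $F_1$ generated by $F$ and
$w^{1/n}$. Choose a basis in which $w$ is diagonal with entries $\nu^n$ and
$\nu^{-n}$, and let $\zeta=\chi(1/n)$. After reordering the basis of $U$,
formula \eqref{defrho} reads
\[
\begin{pmatrix}x&y\\z&x'\end{pmatrix}\mapsto
\begin{pmatrix}xI_2&yI_2\\zI_2&x'I_2\end{pmatrix},\qquad
t\mapsto\begin{pmatrix}
\nu\zeta&\nu s&0&0\\
0&\nu&0&0\\
0&0&\nu^{-1}\zeta&0\\
0&0&\nu^{-1}s&\nu^{-1}
\end{pmatrix},
\]
where $s=(\zeta-1)\varpi^{-1}$. So for $n\geq2$ these formulas embed $G$ in
$\GL_4(\bfC)$ whenever $s\in\bfC$ is transcendental over the field generated by
$\nu$, $\zeta$ and the entries of $a$ and $b$.
\end{example}

\section{Representations of degree two}\label{degreetwo}

We now show that the degree has to increase at the first step. The proof uses
the classical fact, often attributed to J{\o}rgensen, that conjugation by
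$ab-ba$ inverts two $2\times2$ matrices $a$ and $b$ up to scalars.

\begin{prop}\label{two}
Let $\Gamma$ be a non-abelian free group, and suppose that $\tfrac12\in A$. Then
$\Gamma_1$ does not embed in $\GL_2(\Omega)$ for any field $\Omega$.
\end{prop}

\begin{proof}
Let $a,b$ be distinct elements of a basis of $\Gamma$. For $j=1,2$ put
\[
w_j=ab^{2j}a,\qquad t_j=w_j^{1/2},\qquad c_j=t_j^{-1}ab^j.
\]
The elements $w_1$ and $w_2$ are not proper powers, and $w_1$ is not conjugate
to $w_2^{\pm1}$. We may therefore take both among the representatives of Section
\ref{roots}. Since $ab^j\notin\cyc{w_j}$, the products $c_1^2c_2^2$ and
$c_2^2c_1^2$ are in reduced form as written. Their first edges are $w_1$ and
$w_2$ respectively. Hence $c_1^2$ and $c_2^2$ do not commute.

Suppose that $\Gamma_1\subset\GL_2(\Omega)$. Write $x^*=\tr(x)-x$ for the
adjugate of a matrix $x$, and put $y=ab-ba\neq0$. We have
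$\tr(y)=\tr(ya)=\tr(yb)=0$. The polarized Cayley--Hamilton identity then gives
$ya=a^*y$ and $yb=b^*y$. In particular, $\ker y$ is stable under $a$ and $b$. As
$\cyc{a,b}$ is not solvable, $y$ is invertible. Moreover, $y$ is not scalar,
since otherwise $a=a^*$ and $a^2$ would be central.

The map $x\mapsto x^*$ is an anti-automorphism and $w_j$ is a palindrome, so
$yw_jy^{-1}=w_j^*$. The matrix $t_j$ commutes with the non-scalar matrix $w_j$.
Hence $t_j\in\Omega[w_j]$ and $yt_jy^{-1}=t_j^*$. Using $x^*=\det(x)x^{-1}$ and
$t_j^2=w_j$, we find
\[
yc_jy^{-1}=\frac{\det(ab^j)}{\det t_j}\,t_ja^{-1}b^{-j}
=\pm\,t_j^{-1}w_ja^{-1}b^{-j}=\pm c_j.
\]
So $c_1^2$ and $c_2^2$ lie in the centralizer of $y$, which is the commutative
algebra $\Omega[y]$. This is a contradiction.
\end{proof}

\begin{rem}
Let $d_k$ be the least degree of a faithful representation of $F_k$ over a
field. We have shown that $3\leq d_k\leq2^{k+1}$ for $k\geq1$. By Mal'cev's
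local theorem, $F^{\bfQ}$ is linear if and only if the non-decreasing sequence
$(d_k)$ is bounded. Our construction needs repeated eigenvalues at every stage
and obtains them by doubling the degree, so it does not decide this.
\end{rem}

\end{document}
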